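\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\hat{\mathbf H}}
\newcommand{\Ht}{\tilde{\mathbf H}}
\newcommand{\T}{\mathbf T}
\def\QED{\hfill\rule{1.5ex}{1.5ex}}

\begin{document}
\title{Elevated Multiplexing over Time and the Sum DoF of the $K$ User MIMO BC with Partial CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sum degrees of freedom (DoF) of the $K$ user MIMO broadcast channel with partial CSIT, when the transmitter has at least as many antennas as all the receivers together. The result holds for any number of users, any numbers of receive antennas and any common CSIT level. With unequal receivers the answer was previously known only for two users. For three users we also find the whole DoF region, with an arbitrary CSIT level for each user. The optimal scheme stretches elevated multiplexing over time. A receiver with few antennas spends the first part of the block collecting symbols that it does not want, so that it can later cancel more streams than it has antennas. The converse shows that every code, linear or not, partitions the signal space of each receiver by power level.
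\end{abstract}

\section{Introduction}
The gain from serving many users at once depends on the channel state information at the transmitter (CSIT), and degrees of freedom (DoF) measure this dependence to first order. Consider the broadcast channel (BC) with $K$ users, where User $k$ has $N_k$ antennas and the transmitter has $M\ge N_\Sigma=\sum_kN_k$ antennas. Its sum DoF value is $N_\Sigma$ with perfect CSIT and $\max_kN_k$ with none \cite{VV}. Between these extremes lies partial CSIT of level $\beta\in(0,1)$, where the estimation error has power $P^{-\beta}$ at SNR $P$.

\subsection*{Single Antenna Receivers: Signal Space Partitioning}
A signal of power $P^\beta$ that is zero-forced using the estimates reaches the other users at the noise floor. The lowest $\beta$ power levels can therefore carry private messages, while the remaining $1-\beta$ levels carry a message that everyone decodes \cite{YKGY,GJ}. With single antenna receivers this partition achieves $1+(K-1)\beta$ DoF \cite{JC}, which is optimal by the aligned images bound \cite{DJ16}. The DoF region is also known in that case \cite{PC}.

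\subsection*{Unequal Receivers: Elevated Multiplexing}
With unequal receivers the same partition gives $\beta N_\Sigma+(1-\beta)\min_kN_k$. One small receiver now limits the upper levels for everybody, and dropping that receiver forfeits its private signal.

Yuan and Jafar \cite{YJ} met a mismatch of this kind in the 2 user interference channel, and introduced \emph{elevated multiplexing} to deal with it. A message is spread over more streams, at higher power, than its rate requires. A large receiver then recovers it from many dimensions above a high floor, and a small receiver recovers it from few dimensions above a low floor. Independently, Hao, Rassouli and Clerckx \cite{HRC} gave 2 user schemes that also code across two kinds of slots with different power allocations. Davoodi and Jafar \cite{DJ20} settled the 2 user BC with a converse based on sum-set inequalities.

To our knowledge, the sum DoF with three or more unequal receivers has remained open. Take receivers with $4$, $2$ and $1$ antennas and $\beta=1/2$. The 2 user results give a lower bound of $9/2$ by dropping User 3, and an upper bound of $41/8$ by letting Users 2 and 3 cooperate. We will see that the answer is $37/8$.

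\subsection*{Many Users: A Schedule of Partitions}
We determine the sum DoF for all $K$, all $N_1,\dots,N_K$ and every common level $\beta$. For $K=3$ we determine the DoF region with arbitrary levels $\beta_1,\beta_2,\beta_3$. In the scheme each receiver has its own partition, which changes during the block. In every slot, each message is multiplexed at the highest power tolerated by the users who do not decode it.

The converse extracts such partitions from an arbitrary code. Its starting point is the collision estimate behind aligned images \cite{DJ16}. The choice of a dominant scale resembles the dimension profiles of Falconer and Howroyd \cite{FH}, and related decompositions for linear schemes appear in \cite{LAS,NEA}. We then apply the chain rule along an order of the users, as in the acyclic bound of index coding \cite{BBJK}. A single order is in general not tight, so we draw the order at random, using systematic sampling \cite{Madow}.

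{\it Notation:} We write $[j]=\{1,\dots,j\}$, $(a)^+=\max(a,0)$, $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$. A maximum over the empty set is $0$. Logarithms are base $2$, and $\|\cdot\|$ is the maximum norm.

\section{System Model}
There are $K\ge2$ users, labeled so that $N_1\ge N_2\ge\dots\ge N_K$, and $M\ge N_\Sigma$. In slot $t$, User $k$ observes
\begin{equation}
Y_k(t)=\mathbf H_k(t)X(t)+Z_k(t),\qquad
\mathbf H_k(t)=\Hh_k(t)+\sqrt{P^{-\beta_k}}\,\Ht_k(t),
\end{equation}
where $\beta_k\in[0,1]$. The input $X(t)\in\mathbb R^M$ has average power at most $P$, and the noise is i.i.d.\ standard Gaussian. The entries of all the real $N_k\times M$ matrices $\Hh_k(t)$ and $\Ht_k(t)$ are mutually independent. Their laws do not depend on $t$ or $P$, and have bounded supports and bounded densities.

The transmitter knows the estimates $\Hh_k(t)$, even in advance, and never learns the errors $\Ht_k(t)$. The receivers know both. User $k$ wants an independent message $W_k$ of rate $R_k$, and achievable rates have their usual meaning. The DoF region is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log\sqrt P$. The largest value of $\sum_kd_k$ is denoted by $d_\Sigma$.

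\section{Examples}
We begin with three examples, all with $\beta=1/2$. Each symbol carries $1/2$ DoF. It is sent either at the \emph{top} (power $\sim P$) or at the \emph{bottom} (power $\sim P^{1/2}$). A symbol is sent \emph{toward} User $k$ if it is zero-forced at the estimated channels of all the other users, and there are $N_k$ such directions.

Bottom symbols cause no interference, while top symbols leak into the bottom of every other receiver. Thus a user can always read the top symbols sent toward it. It can also use the bottom of a slot if it knows all the top symbols of that slot.

\subsection{$(N_1,N_2)=(2,1)$}
This known case \cite{HRC,DJ20} shows the mechanism. In slot 1, send top symbols $a_1,a_2$ toward User 1 and $g_1$ toward User 2. In slot 2, send $g_1,g_2$ toward User 1 and $g_2$ toward User 2. The pair $(g_1,g_2)$ occupies four full power streams, twice what its rate needs. User 1 resolves it with two antennas in one slot, and User 2 resolves it with one antenna in two slots. This is elevated multiplexing, with time supplying the room that the small receiver lacks.

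User 1 knows every top symbol and receives $4$ bottom symbols. User 2 knows the top symbols of slot 2 and receives $1$ bottom symbol. Nine symbols in two slots give $9/4$ DoF.

\subsection{$(N_1,N_2,N_3)=(4,2,1)$}
Now use four slots as follows.
\begin{center}
\begin{tabular}{l|cccc}
Slot & 1&2&3&4\\\hline
Top, toward User 1&$a_1,\dots,a_4$&$a_5,\dots,a_8$&$g_1,\dots,g_4$&$h_1,\dots,h_4$\\
Top, toward User 2&$g_1,g_2$&$g_3,g_4$&$h_1,h_2$&$h_3,h_4$\\
Top, toward User 3&$h_1$&$h_2$&$h_3$&$h_4$\\\hline
Bottom symbols for Users 1, 2, 3&$4,0,0$&$4,0,0$&$4,2,0$&$4,2,1$
\end{tabular}
\end{center}
User 2 learns all the $g_i$ and $h_i$, so it can use the bottom of slots 3 and 4. User 3 collects the $h_i$ one at a time, so it can cancel all four in slot 4. There are $16$ distinct top symbols and $21$ bottom symbols, for a total of $37/8$ DoF. The plain partition, applied to any subset of these users, gives at most $4$.

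\subsection{$(N_1,N_2,N_3)=(4,3,2)$}
Over $12$ slots, the same construction with $4$ top symbols per slot delivers $135$ symbols. Here it is better to slow the top stream down. Use $40$ top symbols and send them toward User 1 in order, $4$ per slot for four slots and then $3$ per slot. Send symbols $5$ to $40$ toward User 2 at $3$ per slot, and symbols $17$ to $40$ toward User 3 at $2$ per slot.

User 2 can use the bottom from slot 2 on, and User 3 from slot 5 on. The total is $40+48+33+16=137$ symbols, or $137/24$ DoF. In general, then, we must choose both the speed of the top stream and the time at which each user catches up with it.

\section{MIMO BC: General setting}
Suppose first that $\beta_k=\beta\in(0,1)$ for all $k$, and let $\rho=\min\left(1,\frac{\beta}{1-\beta}\right)$. We build a nonincreasing step function $q$, one user at a time. Set $z_1=0$ and $q=N_1$ on $[0,1)$. For $k=2,\dots,K$, let $p_k\in(0,1]$ solve
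\begin{equation}\label{eq:p}
\int_{z_{k-1}}^{z_{k-1}+p_k}\big(q(z)-N_k\big)\,dz=\rho N_k(1-p_k).
\end{equation}
Then set $z_k=z_{k-1}+p_k$ and $q=N_k$ on $[1+z_{k-1},1+z_k)$. The solution exists and is unique, because on $[0,1]$ the left side is nondecreasing from $0$ and the right side is strictly decreasing to $0$.

\begin{theorem}\label{thm:sum}
For the $K$ user MIMO BC with $M\ge N_\Sigma$ and common CSIT level $\beta\in(0,1)$,
\begin{equation}\label{eq:main}
d_\Sigma=\beta N_\Sigma+(1-\beta)v,\qquad v=N_1-\rho\sum_{k=2}^KN_k(1-p_k).
\end{equation}
Equivalently, $d_\Sigma=N_1+\sum_{k=2}^KN_k\left[p_k\beta+(1-p_k)(2\beta-1)^+\right]$.
\end{theorem}

For arbitrary CSIT levels, a \emph{schedule} is a random vector $\tau$ taking finitely many values in $\prod_k[0,1-\beta_k]$. Informally, in a random slot User $k$ decodes the top $\tau_k$ levels of the whole input, and $\beta_k$ further levels along its own directions. For a function $s$ of $\tau$, let
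\begin{equation}
c_k(s)=N_k\,\E(\tau_k+\beta_k-s)^+.
\end{equation}
This is the room available at Receiver $k$ below depth $s$.

\begin{theorem}\label{thm:three}
Let $K=3$, $M\ge N_\Sigma$ and $\beta_1,\beta_2,\beta_3\in[0,1]$. A nonnegative triple $(d_1,d_2,d_3)$ lies in the DoF region if and only if there are a schedule $\tau$ and numbers $r_S\ge0$, $\emptyset\ne S\subseteq[3]$, such that for all $\{i,j,k\}=[3]$ and all $A\subseteq[3]$,
\begin{align}
r_k&\le c_k(\tau_i\vee\tau_j),\label{eq:a}\\
r_k+r_{ik}&\le c_k(\tau_j),\label{eq:b}\\
r_k+r_{ik}+r_{jk}&\le c_k(\tau_i\wedge\tau_j),\label{eq:c}\\
r_k+r_{ik}+r_{jk}+r_{123}&\le c_k(0),\label{eq:d}\\
\textstyle\sum_{l\in A}d_l&\le\textstyle\sum_{S:\,S\cap A\neq\emptyset}r_S.\label{eq:e}
\end{align}
\end{theorem}

Theorem \ref{thm:three} is a finite linear program. The planes $\tau_i=\tau_j$ and $\tau_i=\tau_j+\beta_j$ cut the box into cells on which every function inside the expectations is affine. Hence $\tau$ may be restricted to the vertices of these cells.

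A few consequences help to read Theorem \ref{thm:sum}. The number $v$ is the effective number of antennas for the top $1-\beta$ levels, where the plain partition has only $N_K$. If $\sum_{k\ge2}\frac{\rho N_k}{N_1-N_k+\rho N_k}\le1$, then $p_k$ is simply the $k$th term of this sum. The three examples have $p_2=\frac12$, $(p_2,p_3)=(\frac12,\frac14)$ and $(p_2,p_3)=(\frac34,\frac7{12})$, so all three schemes are optimal.

Next, suppose that $K'$ users have $N_K$ antennas and the rest have $N_1>N_K$. Then
\[
v=N_K+(N_1-N_K)\left(1-\frac{K'\rho N_K}{N_1-N_K+\rho N_K}\right)^+.
\]
The plain partition is therefore optimal exactly when $(K'-1)\rho N_K\ge N_1-N_K$.

Finally, \eqref{eq:main} is also the sum DoF of the $K$ user MIMO interference channel in which each transmitter has at least $N_\Sigma$ antennas and every link has CSIT level $\beta$. Transmitter cooperation gives the converse. In the scheme below, every message decoded by several users can be assigned to User 1, so the scheme needs no cooperation.

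\subsection{Proof for Achievability}
Fix a schedule. For each nonempty $S\subseteq[K]$ we use a message with $r_S$ DoF, to be decoded by all users in $S$. It is multiplexed over all the directions toward these users at the elevated power $P^{1-\sigma_S}$, where
\[
\sigma_S=\max_{j\notin S}\tau_j .
\]
By Lemma \ref{lem:ach} in the Appendix, decoding succeeds if
\begin{equation}\label{eq:mac}
\sum_{S\in\mathcal A}r_S\le c_k\Big(\min_{S\in\mathcal A}\sigma_S\Big)
\end{equation}
for every $k$ and every nonempty family $\mathcal A$ of sets containing $k$. Sets with $r_S=0$ can be ignored when checking \eqref{eq:mac}. The DoF of message $S$ may be divided among the users in $S$ in any way.

\subsubsection{Case 1: $K$ users, common $\beta$}
The schedule has $K$ phases. In phase $j$, which has probability $x_j$, we set $\tau_k=1-\beta$ for $k\le j$ and $\tau_k=0$ for $k>j$. Write $x_j=y_{j+1}-y_j$ with $0=y_1\le y_2\le\dots\le y_{K+1}=1$. The speed of the top stream in phase $j$ is $\nu_j=q(z_j)\le N_1$.

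We choose $y_K,y_{K-1},\dots,y_2$ in turn so that
\begin{equation}\label{eq:y}
\sum_{j=k}^Kx_j(\nu_j-N_k)^+=\rho N_ky_k.
\end{equation}
This says that what User $k$ collects before phase $k$ exactly covers its later shortfall. At $y_k=0$ the left side is at least the right side. At $y_k=y_{k+1}$ the left side is $0$ if $k=K$, and otherwise it is at most
\[
\sum_{j>k}x_j(\nu_j-N_{k+1})^+=\rho N_{k+1}y_{k+1}\le\rho N_ky_{k+1}.
\]
So a solution $y_k\in[0,y_{k+1}]$ exists by continuity. Equation \eqref{eq:y} also holds for $k=1$, where both sides vanish.

The messages carry
\[
r_{[1]}=\beta N_1+(1-\beta)\nu_1x_1,\qquad
r_{[k]}=(1-\beta)\nu_kx_k,\qquad
r_{\{k\}}=N_k\big(\beta-(1-\beta)\rho y_k\big)
\]
for $k\ge2$, and all other $r_S$ are zero. For $k\ge2$ we have $\sigma_{\{k\}}=1-\beta$ in every phase, so
\[
c_k(\sigma_{\{k\}})=N_k\big((1-y_k)\beta+y_k(2\beta-1)^+\big)=r_{\{k\}}.
\]
Any other family at Receiver $k$ contains a largest set $[j]$, with $j\ge k$. The minimum in \eqref{eq:mac} is then $\sigma_{[j]}$, which is $0$ in phases $1,\dots,j$ and $1-\beta$ afterwards. Thus \eqref{eq:mac} holds if
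\[
N_k\big(\beta-(1-\beta)\rho y_k\big)+(1-\beta)\sum_{l=k}^j\nu_lx_l\le N_k\Big(\beta+(1-\beta)\sum_{l=k}^jx_l\Big),
\]
and this follows from \eqref{eq:y}. The scheme therefore achieves
\begin{equation}\label{eq:total}
\beta N_\Sigma+(1-\beta)\Big(\sum_j\nu_jx_j-\rho\sum_kN_ky_k\Big).
\end{equation}

It remains to evaluate \eqref{eq:total}. Let $v_j=\int_{z_j}^{1+z_j}q(z)\,dz$. Then $v_1=N_1$, and \eqref{eq:p} gives $v_{k-1}-v_k=\rho N_k(1-p_k)$. Hence
\begin{equation}\label{eq:v}
v=v_K=v_j-\rho\sum_{k>j}N_k(1-p_k)\qquad\text{for every }j.
\end{equation}
Since $q$ is nonincreasing and $\nu_j=q(z_j)$,
\[
\nu_j-v_j=\int_0^{1+z_j}\big(\nu_j-q(z)\big)^+dz=\sum_{k=2}^jp_k(\nu_j-N_k)^+.
\]
Substitute this into \eqref{eq:v}, multiply by $x_j$, sum over $j$ and apply \eqref{eq:y}. The result is
\[
v=\sum_j\nu_jx_j-\rho\sum_{k\ge2}p_kN_ky_k-\rho\sum_{k\ge2}(1-p_k)N_ky_k=\sum_j\nu_jx_j-\rho\sum_kN_ky_k.
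\]
So \eqref{eq:total} equals \eqref{eq:main}.

\subsubsection{Case 2: $3$ users, arbitrary $\beta_k$}
At Receiver $k$, the sets $\{k\}$, $\{i,k\}$, $\{j,k\}$ and $[3]$ have $\sigma_S$ equal to $\tau_i\vee\tau_j$, $\tau_j$, $\tau_i$ and $0$, respectively. Hence \eqref{eq:a}--\eqref{eq:d} imply \eqref{eq:mac}. By the max-flow min-cut theorem, \eqref{eq:e} allows each $r_S$ to be divided among the members of $S$ so that User $k$ obtains at least $d_k$.

\subsection{Proof for Converse}
Fix a large $P$ and a reliable code of large length $n$. All entropies are conditioned on the channel estimates. Let $L=\lceil\log\sqrt P\rceil$ and $b_k=\lceil\beta_kL\rceil$. We write $A\lesssim B$ for $A\le B+O(n\log L)$. All implied constants are independent of $n$, $P$ and the code.

For real $a$ and $s\in\{0,\dots,L\}$, let $(a)_s=\lfloor2^{s-L}a\rfloor$, applied entrywise to vectors. Knowing $(a)_s$ amounts to knowing the integer $(a)_0$, which we call the digit of depth $0$, and $s$ binary digits of depths $1,\dots,s$. Define
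\[
V_k(t)=\Hh_k(t)X(t),\qquad V(t)=\big(X(t),V_1(t),\dots,V_K(t)\big).
\]
By the power constraint, the integers $(V(t))_0$ have bounded mean square on average over $t$. The whole sequence $(V)_0$ therefore has entropy $O(n)$.

Given a sequence $T_k\in\{0,\dots,L-b_k\}^n$, define the collection of digits
\begin{equation}\label{eq:O}
O_k=\Big((V(t))_{T_k(t)},\ (V_k(t))_{T_k(t)+b_k}\Big)_{t\le n}.
\end{equation}
For a sequence $D\in\{0,\dots,L\}^n$, let $O_k^D$ retain only those digits of $O_k$ whose depth in slot $t$ is at most $D(t)$.

Lemma \ref{lem:conv} in the Appendix provides random sequences $\T=(T_1,\dots,T_K)$ such that, for every $k$ and every $D$ that is a function of $\T$,
\begin{align}
H(W_k\mid O_k,\T)&\lesssim0,\label{eq:dec}\\
H(O_k\mid O_k^D,\T)&\lesssim N_k\sum_{t=1}^n\E\big(T_k(t)+b_k-D(t)\big)^+.\label{eq:cap}
\end{align}
Let $\tau_k=T_k(t)/L$ for a uniformly random slot $t$. This is a schedule, and the right side of \eqref{eq:cap} is $nL\,c_k(D(t)/L)+O(n)$. Since $H(\T)\le Kn\log(L+1)$, \eqref{eq:dec} gives
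\begin{equation}\label{eq:rate}
n\sum_{k\in A}R_k\lesssim H\big((O_k)_{k\in A}\mid\T\big)\qquad\text{for all }A\subseteq[K].
\end{equation}

\subsubsection{Case 1: $K$ users, common $\beta$}
Take any order $\pi$ of the users, and let $s_k$ be the largest $\tau_j$ among the users who precede $k$. The collections $O_j$ of those users contain every digit of $V(t)$ down to the largest of their depths $T_j(t)$. So \eqref{eq:rate}, the chain rule and \eqref{eq:cap} give
\begin{equation}\label{eq:order}
n\sum_kR_k\lesssim nL\,\E\,C_\pi(\tau),\qquad C_\pi(\tau)=\sum_kN_k(\tau_k+\beta-s_k)^+.
\end{equation}
It suffices to find a random order for which the average of $C_\pi(\tau)$ is at most \eqref{eq:main} at every fixed $\tau\in[0,1-\beta]^K$.

Choose \emph{leaders} $1=\ell_1<\ell_2<\dots<\ell_m$. Let $\pi$ list $\ell_m,\dots,\ell_1$ first, and then the other users by increasing index. Define the lag of User $k\ge2$ as
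\[
u_k=\Big(\max_{j<k}\tau_j-\tau_k\Big)^+\le1-\beta.
\]
We bound the terms of the identity
\begin{equation}\label{eq:split}
(\tau_k+\beta-s_k)^+=\beta+(\tau_k-s_k)^+-\min\big(\beta,(s_k-\tau_k)^+\big).
\end{equation}
If $k$ is not a leader, then every $j<k$ precedes it, so the minimum in \eqref{eq:split} is at least $\min(\beta,u_k)\ge\rho u_k$. For a leader we use only that the minimum is nonnegative.

For $0\le\lambda<\max_k\tau_k$, let $f(\lambda)$ be the first user in $\pi$ with $\tau_{f(\lambda)}>\lambda$. Then
\[
\sum_kN_k(\tau_k-s_k)^+=\int_0^{\max_k\tau_k}N_{f(\lambda)}\,d\lambda.
\]
Every leader $\ell>f(\lambda)$ precedes $f(\lambda)$, and so satisfies $\tau_\ell\le\lambda<\max_{j<\ell}\tau_j$. It follows that
\[
N_{f(\lambda)}\le N_{\ell_m}+\sum_{i=2}^m(N_{\ell_{i-1}}-N_{\ell_i})\,\mathbf 1\Big\{\tau_{\ell_i}\le\lambda<\max_{j<\ell_i}\tau_j\Big\}.
\]
Indeed, $N_{\ell_m}$ and the terms with $\ell_i>f(\lambda)$ telescope to $N_\ell$, where $\ell$ is the largest leader with $\ell\le f(\lambda)$, and the other terms are nonnegative. Integrating over $\lambda$ and using \eqref{eq:split},
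\begin{equation}\label{eq:lead}
C_\pi(\tau)\le\beta N_\Sigma+(1-\beta)N_{\ell_m}+\sum_{i=2}^m(N_{\ell_{i-1}}-N_{\ell_i})u_{\ell_i}-\rho\sum_{k\text{ not a leader}}N_ku_k.
\end{equation}

We now draw the leaders so that the lags cancel on average. Say that User 1 owns $[0,1)$ and User $k\ge2$ owns $[1+z_{k-1},1+z_k)$. Thus $q(z)$ is the number of antennas of the owner of $z$. Let $\zeta$ be uniform on $[0,1)$, and take as leaders the owners of those points $\zeta,\zeta+1,\zeta+2,\dots$ that lie in $[0,1+z_K)$.

No user owns two of these points, and User $k\ge2$ is a leader with probability $p_k$. If it owns the point $z$, then the previous leader has $q(z-1)$ antennas. The average coefficient of $u_k$ in \eqref{eq:lead} is therefore
\[
\int_{z_{k-1}}^{z_k}\big(q(z)-N_k\big)\,dz-\rho N_k(1-p_k),
\]
which is zero by \eqref{eq:p}. The last point is uniform on $[z_K,1+z_K)$, so the average of $N_{\ell_m}$ is $v$ by \eqref{eq:v}.

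Averaging \eqref{eq:order} over $\zeta$ now gives
\[
\sum_kR_k\le L\big(\beta N_\Sigma+(1-\beta)v\big)+O(\log L).
\]
This proves Theorem \ref{thm:sum}.\QED

\subsubsection{Case 2: $3$ users, arbitrary $\beta_k$}
Condition all entropies on $\T$, so that each $O_k$ consists of the digits of $V$ at a known set of positions. Let $G_{ik}$ be the digits at the positions shared by $O_i$ and $O_k$, and let $G$ be the digits at the positions shared by all three. Applying \eqref{eq:cap} with $D=T_i\vee T_j$, $T_j$, $T_i\wedge T_j$ and $0$ gives
\begin{equation}\label{eq:four}
\begin{aligned}
H(O_k|G_{ik},G_{jk})&\lesssim nL\,c_k(\tau_i\vee\tau_j),&\quad H(O_k|O_j)&\lesssim nL\,c_k(\tau_j),\\
H(O_k|G)&\lesssim nL\,c_k(\tau_i\wedge\tau_j),& H(O_k)&\lesssim nL\,c_k(0).
\end{aligned}
\end{equation}
Let $I_{ij}=I(O_i;O_j|G)$ and $J=I_{12}-I(O_1;O_2|O_3,G)$. The quantity $J$ is symmetric in the three users, so $J\le I_{ij}$ for every pair. Define
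\[
h_{123}=H(G)+J^+,\qquad h_{ij}=I_{ij}-J^+,\qquad h_k=H(O_k|G)-I_{ik}-I_{jk}+J^+.
\]
These are nonnegative, since $h_k=H(O_k|O_i,O_j)+J^+-J$. They satisfy
\begin{gather*}
h_k+h_{ik}=H(O_k|O_j),\qquad h_k+h_{ik}+h_{jk}\le H(O_k|G),\\
h_k+h_{ik}+h_{jk}+h_{123}=H(O_k).
\end{gather*}
We also have $h_k\le H(O_k|G_{ik},G_{jk})$. If $J\ge0$, this holds because $h_k=H(O_k|O_i,O_j)$. If $J<0$, it holds because $I_{ik}+I_{jk}\ge H(G_{ik}|G)+H(G_{jk}|G)\ge H(G_{ik},G_{jk}|G)$.

Lastly, $\sum_{S\cap A\ne\emptyset}h_S$ equals $H((O_k)_{k\in A})$ when $|A|\le2$, and exceeds it by $J^+-J\ge0$ when $A=[3]$. By \eqref{eq:rate} and \eqref{eq:four}, the numbers $r_S=h_S/(nL)$ and $d_k=R_k/L$ satisfy \eqref{eq:a}--\eqref{eq:e} up to $O(\log L/L)$. Move $\tau$ to the finite set of vertices described after Theorem \ref{thm:three}, and let $P\to\infty$ along a subsequence on which its law and the $r_S$ converge. This proves Theorem \ref{thm:three}.\QED

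\section{Conclusion}
We found the sum DoF of the MIMO BC with $M\ge N_\Sigma$ for any number of unequal receivers and any common CSIT level, and the three user DoF region for arbitrary CSIT levels. Elevated multiplexing over a schedule of signal space partitions is optimal in both cases. A small receiver can raise the sum DoF by learning another user's symbols ahead of time. Our results do not cover $M<N_\Sigma$. For $K\ge4$, they also leave open the full region and the case of unequal CSIT levels, although both lemmas below hold there.

\appendix
\section*{Appendix}
\begin{lemma}\label{lem:ach}
For any $K$, any CSIT levels and any schedule, if \eqref{eq:mac} holds then independent messages with $r_S$ DoF can be delivered so that every user in $S$ decodes message $S$.
\end{lemma}

\noindent{\it Proof:} The stacked estimates have rank $N_\Sigma$ almost surely. Normalizing the columns of their pseudo-inverse gives $M\times N_k$ matrices $\mathbf B_k$ such that $\Hh_k\mathbf B_k$ is invertible and $\Hh_j\mathbf B_k=0$ for $j\ne k$. Use $\tau$ as an i.i.d.\ time sharing variable and send
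\[
X=\kappa\sum_S\sqrt{P^{1-\sigma_S}}\sum_{k\in S}\mathbf B_kU_{S,k}.
\]
Here $(U_{S,k})_{k\in S}$ is the current letter of an i.i.d.\ standard Gaussian codeword for message $S$, and the constant $\kappa$ enforces the power constraint.

If $k\notin S$, then $\sigma_S\ge\tau_k$, and message $S$ reaches Receiver $k$ only through the estimation error. These messages and the noise therefore have total covariance at most $O(P^{1-\tau_k-\beta_k})\,\mathbf I$. Receiver $k$ treats them as noise, and decodes the messages with $S\ni k$ as a multiple access channel.

Consider the multiple access constraint for a family $\mathcal A$, and let $s=\min_{S\in\mathcal A}\sigma_S$. The signals of $\mathcal A$ have covariance at least $\kappa^2P^{1-s}\mathbf H_k\mathbf B_k(\mathbf H_k\mathbf B_k)^T$. The constraint therefore allows a sum rate of at least
\[
\tfrac12\,\E\log\det\big(\mathbf I+\kappa'P^{\tau_k+\beta_k-s}\,\mathbf H_k\mathbf B_k(\mathbf H_k\mathbf B_k)^T\big)
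\]
for a constant $\kappa'>0$. As $P\to\infty$, $\mathbf H_k\mathbf B_k$ tends to an almost surely invertible matrix. By Fatou's lemma the sum rate is at least $c_k(s)\log\sqrt P-o(\log P)$.\QED

\begin{lemma}\label{lem:conv}
For any $K$, any CSIT levels and any reliable code, there are sequences $T_k\in\{0,\dots,L-b_k\}^n$, depending only on the messages and the estimates, for which \eqref{eq:dec} and \eqref{eq:cap} hold.
\end{lemma}

\noindent{\it Proof:} Fix $k$ and write $N=N_k$, $b=b_k$ and $\epsilon=\sqrt{P^{-\beta_k}}$, so that $1\le2^b\epsilon\le4$. Let $\Ht$ denote all the estimation errors, and let $\bar Y(t)=\lfloor\mathbf H_k(t)X(t)\rfloor$. The difference $Y_k-\bar Y$ is noise plus a bounded term, so
\[
I(W_k;Y_k|\bar Y,\Ht)\le h(Y_k-\bar Y)-h(Z_k)=O(n).
\]
Fano's inequality then gives
\begin{equation}\label{eq:fano}
nR_k\lesssim H(\bar Y|\Ht)-H(\bar Y|W_k,\Ht).
\end{equation}

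\smallskip\noindent{\it Step 1: Choosing the partition.}
For $s\in\{0,\dots,L-b\}^n$, let $O_k[s]$ be the integer vector \eqref{eq:O} with $T_k=s$, and let
\[
F(s)=N\sum_t\big(L-b-s(t)\big).
\]
Let $\Omega=(W_k,(V)_0)$. Given $\Omega$ and the estimates, draw an independent copy $X'$ of the codeword $X$. Let $O'_k[s]$ and $\bar Y'$ be the quantities it produces over the same channel.

Fix the values of $X$ and $X'$, and let $\Delta(t)=X(t)-X'(t)$. The two codewords share $(V)_0$, so $\|\Delta(t)\|<2^L$. Let $s(t)$ be the largest integer in $\{0,\dots,L-b\}$ with $\|\Delta(t)\|\le2^{L-s(t)}$. The event $\bar Y'=\bar Y$ requires
\begin{equation}\label{eq:coll}
\|\Hh_k(t)\Delta(t)+\epsilon\Ht_k(t)\Delta(t)\|<1\qquad\text{for all }t.
\end{equation}

This has two consequences. First, the channels are bounded, so \eqref{eq:coll} forces $\|\Hh_k(t)\Delta(t)\|=O(2^{L-b-s(t)})$, while the two values of $V(t)$ differ by $O(2^{L-s(t)})$. Hence $\|O'_k[s]-O_k[s]\|\le C$ for a constant $C$.

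Second, if $s(t)<L-b$, then some entry of $\Delta(t)$ exceeds $2^{L-s(t)-1}$ in magnitude. Given the other entries of a row of $\Ht_k(t)$, \eqref{eq:coll} confines the corresponding entry of that row to an interval of length $O(2^{-(L-b-s(t))})$. By independence and the density bound, \eqref{eq:coll} has probability at most $2^{O(n)-F(s)}$.

For an integer vector $o$, put $\mu_s(o)=\Pr\big(\|O'_k[s]-o\|\le C\mid\Omega\big)$. Let $T_k$ be the lexicographically first $s$ that maximizes $\mu_s(O_k[s])\,2^{-F(s)}$. It depends only on the messages and the estimates, and $O_k=O_k[T_k]$. Averaging over $X'$ and summing over the at most $(L+1)^n$ values of $s$,
\[
\Pr(\bar Y'=\bar Y\mid X,\Omega)\le2^{O(n)}(L+1)^n\,\mu_{T_k}(O_k)\,2^{-F(T_k)}.
\]
Jensen's inequality, applied to the average over $\Ht$, now yields
\[
H(\bar Y|\Omega,\Ht)=-\E\log\Pr(\bar Y'=\bar Y\mid X,\Omega,\Ht)\gtrsim-\E\log\mu_{T_k}(O_k)+\E F(T_k).
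\]
For each $s$ we have $\sum_o\mu_s(o)\le2^{O(n)}$. Nonnegativity of relative entropy, conditionally on $(\Omega,T_k)$, gives $-\E\log\mu_{T_k}(O_k)\gtrsim H(O_k|\Omega,T_k)$. Since $H((V)_0)=O(n)$, we conclude that
\begin{equation}\label{eq:low}
H(\bar Y|W_k,\Ht)\gtrsim H(O_k|W_k,T_k)+\E F(T_k).
\end{equation}

\smallskip\noindent{\it Step 2: Discarding the levels below the partition.}
Let $Y^\uparrow(t)=(\mathbf H_k(t)X(t))_{T_k(t)+b}$. Given $T_k$, the sequence $\bar Y$ consists of $Y^\uparrow$ and $F(T_k)$ further bits, so
\[
H(\bar Y|\Ht)\lesssim H(Y^\uparrow|T_k,\Ht)+\E F(T_k).
\]
Combining this with \eqref{eq:fano} and \eqref{eq:low},
\begin{equation}\label{eq:top}
H(W_k,O_k|T_k)\le nR_k+H(O_k|W_k,T_k)\lesssim H(Y^\uparrow|T_k,\Ht).
\end{equation}

\smallskip\noindent{\it Step 3: Counting.}
Let $e(t)=(T_k(t)+b)\wedge D(t)$. Given $T_k$, $D$ and $\Ht$, the digits $O_k^D$ determine both $V_k(t)$ and $\epsilon\Ht_k(t)X(t)$ to within $O(2^{L-e(t)})$. Each entry of $Y^\uparrow(t)$ then has only
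\begin{equation}\label{eq:count}
O\big(2^{(T_k(t)+b-D(t))^+}\big)
\end{equation}
possible values. Taking $D\equiv L$ shows that $H(Y^\uparrow|O_k,T_k,\Ht)\lesssim0$. The right side of \eqref{eq:top} is therefore $\lesssim H(O_k|T_k)$, which gives $H(W_k|O_k,T_k)\lesssim0$ and hence \eqref{eq:dec}.

The pair $(O_k,\T)$ is independent of $\Ht$. So \eqref{eq:top} also gives
\[
H(O_k|Y^\uparrow,T_k,\Ht)=H(O_k|T_k)+H(Y^\uparrow|O_k,T_k,\Ht)-H(Y^\uparrow|T_k,\Ht)\lesssim0.
\]
Consequently,
\[
H(O_k|O_k^D,\T)=H(O_k|O_k^D,\T,\Ht)\lesssim H(Y^\uparrow|O_k^D,\T,\Ht),
\]
and \eqref{eq:count} turns this into \eqref{eq:cap}.\QED

\end{document}
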